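\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Minimax Robust Estimation of Variance Components\\
in Linear Mixed Models with Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the variance components of a linear mixed model can be estimated
when $m$ of its $N$ responses have been replaced by arbitrary values.
The design may be unbalanced, nested or crossed, and independent replicates are not required.
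Up to a factor of order $\log(eN/m)$, the minimax risk equals the value of an explicit convex program.
The constants depend on variance ratios and on leverage in the fixed effects,
but not on the way in which the observations share their random effects.
The upper bound is attained by an estimator that is computed by convex programming.
Under regularity conditions, a two-step version is asymptotically normal in the presence of the outliers,
with exactly the local asymptotic minimax variance.
This variance can be that of REML, but it can also be strictly larger.
We obtain closed forms of the risk for unbalanced one-way layouts, crossed layouts and heritability models.
\end{abstract}

\section{Introduction}
In a linear mixed model the responses are correlated because they share random effects,
and the variances of these effects are often the purpose of the study.
They are commonly estimated by restricted maximum likelihood (REML) or by quadratic forms,
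such as the MINQUE of Rao~\cite{rao}; see Searle \emph{et al}~\cite{searle}.
One bad response can ruin either method.
One would like to know how much damage a given number of bad responses must do in a given design,
and to have an estimator that suffers no more than this.

High breakdown methods have been developed for data that consist of many independent subjects with a common covariance matrix.
Copt and Victoria-Feser~\cite{copt06} and Lopuha\"a \emph{et al}~\cite{lgr} study S-estimators,
and Copt and Heritier~\cite{copt07} study MM-estimators.
Lopuha\"a~\cite{lopuhaa}, whose paper is our starting point, gives a general theory of MM-estimators with auxiliary scale,
which combine a high breakdown point with high efficiency for the shape of the covariance matrix.
These methods downweight entire subjects.
The composite estimators of Agostinelli and Yohai~\cite{ay} also resist outliers in single cells,
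again for independent subjects of equal dimension.
With crossed random effects, or with a kinship matrix, the whole data set is a single subject, and this theory does not apply.

For more general designs, robust estimating equations have been proposed by Fellner~\cite{fellner},
Richardson and Welsh~\cite{rw}, Richardson~\cite{richardson} and Koller~\cite{koller}.
We know of no bounds on their error under worst case contamination.
Minimax results for contaminated covariance models, such as those of Chen \emph{et al}~\cite{cgr}
and Ozminkowski \emph{et al}~\cite{ojn}, concern independent and identically distributed vectors.
The same holds for the work of Liu \emph{et al}~\cite{liu} on estimating a mean when single coordinates are corrupted.

We solve the minimax problem for general designs, up to a logarithm of the fraction of outliers.
To a quadratic form we attach three numbers: its maximal bias, its standard deviation,
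and a sensitivity, which is the largest of its suitably standardized row norms.
Our main result, Theorem~\ref{th:minimax}, states that the best risk among \emph{all} estimators is governed by the minimum of
\[
\text{bias}+\text{standard deviation}+m\times\text{sensitivity}
\]
over quadratic forms.
There are two things to prove.
A quadratic form in the observed responses has no robustness at all, and without independent terms it cannot simply be trimmed.
We show that one convex cleaning step gives any quadratic form the robustness that its sensitivity suggests.
For the lower bound, the usual argument through total variation fails,
because the two distributions to be confused may be almost singular to each other.
We convert a solution of the dual program into a way of replacing responses that turns one normal distribution into another.
Neither step needs a bound on the largest eigenvalue of the covariance matrix,
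so arbitrarily many responses may share a random effect.

Several earlier ideas enter.
The trade-off between variance and sensitivity is that of Hampel \emph{et al}~\cite{hampel}.
Matching an estimator with a hardest pair of parameters by convex duality follows Donoho~\cite{donoho};
see Juditsky and Nemirovski~\cite{jn} for quadratic estimators with clean data.
The cleaning step is related to the Dantzig selector of Cand\`es and Tao~\cite{ct}
and to the resilience argument of Steinhardt \emph{et al}~\cite{scv}.
Liu \emph{et al}~\cite{liu} describe coordinate corruption by couplings in the Hamming distance.

Section~\ref{sec:model} presents the model and Section~\ref{sec:def} the estimator.
Existence and the dual program are treated in Section~\ref{sec:exist},
and Section~\ref{sec:global} contains a bound that holds for every data set.
The minimax risk is the subject of Section~\ref{sec:minimax}, and efficiency that of Section~\ref{sec:asymp}.
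Section~\ref{sec:appl} evaluates the results for particular designs.
The proofs are collected in the supplemental material at the end.

\section{Linear models with structured covariances and outliers}
\label{sec:model}
The clean responses form one vector
\begin{equation}
\label{eq:model}
y^*=X\beta+u\in\R^N,\qquad u\sim\cN(0,V),
\end{equation}
where the $N\times q$ matrix $X$ is known, and $\beta\in\R^q$ and $V\in\cV$ are unknown.
We observe a vector $y$ that differs from $y^*$ in at most $m$ coordinates, and we write $\epsilon=m/N$.
The positions and values of the replacements may depend on $y^*$, on the parameters and on further randomness.
The design is not contaminated.

The target is a linear function $\tau(V)$, such as a variance component, and $\beta$ is a nuisance parameter.
The maximal risk of an estimator $T$ and the minimax risk are
\[
\cR(T,m)=\sup\E|T(y)-\tau(V)|,\qquad \cR(m)=\inf_T\cR(T,m),
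\]
where the supremum is over $\beta$, $V$ and all ways of replacing at most $m$ responses.
Write $A\preceq B$ when $B-A$ is positive semidefinite.
We use the following conditions.
\begin{itemize}
\item[(V1)] $\cV$ is a compact convex set of positive semidefinite matrices.
\item[(V2)] There are a positive definite $V_0=(v_{ij})\in\cV$ and $\nu\geq1$, such that $V\preceq\nu V_0$ for all $V\in\cV$.
\item[(V3)] $V_0\succeq D/\kappa$, where $D$ is the diagonal part of $V_0$ and $\kappa\geq1$.
\end{itemize}
Once $\cV$ contains a positive definite matrix, (V2) and (V3) only serve to define $\nu$ and $\kappa$.
In the following examples these constants do not grow with the size of the design.

\begin{example}
Let $u=\sum_jZ_j\alpha_j+e$, with independent $\alpha_j\sim\cN(0,\theta_jI)$ and $e\sim\cN(0,\theta_eI)$,
so that $V(\theta)=\theta_eI+\sum_j\theta_jZ_jZ_j^T$.
If $\theta$ ranges over a box with upper corner $\bar\theta$, take $V_0=V(\bar\theta)$.
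Then $\nu=1$ and $\kappa=\max_iv_{ii}/\bar\theta_e$.
For random intercepts $\kappa=1+\sum_j\bar\theta_j/\bar\theta_e$, for every incidence pattern and all group sizes.
\end{example}

\begin{example}
With normal errors, the balanced model in~\cite{lopuhaa} has $V=I_n\otimes\Sigma(\theta)$, where $\Sigma(\theta)$ is $k\times k$.
For a linear structure on a compact convex parameter set, $\nu$ and $\kappa$ do not depend on $n$.
An outlying subject counts as $k$ replacements and an outlying cell as one.
\end{example}

\begin{example}
Let $u$ be a stationary series with spectral density between two given functions,
the upper one being integrable and bounded away from zero.
The upper function provides $V_0$, with $\nu=1$ and $\kappa$ independent of $N$.
Long memory is allowed, and the dimension of $\cV$ may grow with $N$.
\end{example}

\section{Definitions}
\label{sec:def}
Let $\mathcal{Q}$ be the space of symmetric $N\times N$ matrices $Q$ with $QX=0$.
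As $V$ runs through $\cV$, the values $\tau(V)-\tr(QV)$ fill an interval.
Denote its midpoint by $d(Q)$ and half its length by $b(Q)$.
With $\|\cdot\|_F$ the Frobenius norm, let
\[
\sigma(Q)=\sqrt2\,\|V_0^{1/2}QV_0^{1/2}\|_F,
\qquad
\gamma(Q)=\max_i\sqrt{v_{ii}\,(QV_0Q)_{ii}}.
\]
At $V_0$, the standard deviation of $u^TQu$ is $\sigma(Q)$,
and $\gamma(Q)$ is the largest product of the standard deviations of $u_i$ and $(Qu)_i$.
For $a\geq0$, define
\begin{equation}
\label{eq:omega}
\omega(a)=\min_{Q\in\mathcal{Q}}\big\{b(Q)+\sigma(Q)+a\gamma(Q)\big\}.
\end{equation}
This function is non-decreasing, and $\omega(ta)\leq t\omega(a)$ for $t\geq1$.

Multiplying the model by $D^{-1/2}$ changes neither $\omega$ nor the number of replaced responses.
We describe the estimator after this rescaling, so that $D=I$.
For $1\leq m\leq N$, let $\|x\|_{(m)}$ be the Euclidean norm of the $m$ coordinates of $x$ with the largest absolute values,
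and let $\|x\|_{(m)}^*=\max\{x^Tw:\|w\|_{(m)}\leq1\}$ be the dual norm.
We need an initial regression estimator $\beta_0$ with the following property.
\begin{itemize}
\item[(I)] For all $\beta$ and $u$, and all $y$ that differ from $X\beta+u$ in at most $m$ coordinates,
$\|X(\beta_0(y)-\beta)\|_{(m)}\leq\Lambda\sqrt{m/N}\,\|u\|$.
\end{itemize}
Put $\lambda_m=\log(eN/m)+\Lambda^2$.
\begin{itemize}
\item[STAGE 1:]
Compute the residuals $r=y-X\beta_0$.
Obtain $z$ from $r$ by setting the $m$ coordinates with the largest absolute values to zero.
\item[STAGE 2:]
Let $Q$ attain the minimum in~\eqref{eq:omega} for $a=m\lambda_m$.
\item[STAGE 3:]
Let $\hat u$ minimize
\begin{equation}
\label{eq:clean}
\gamma(Q)\,\|w-z\|_{(m)}^*+\|Qw\|_{(m)}
\end{equation}
over $w\in\R^N$, and define $T_m=\hat u^TQ\hat u+d(Q)$.
\end{itemize}
For $m=0$ we put $m\lambda_m=0$ and $\hat u=y$.
Minimizers are chosen measurably.

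Stage~1 removes the gross outliers.
Those that remain have ordinary size, but together they may have a large effect through the off-diagonal entries of $Q$.
Stage~3 prevents this by making all coordinates of $Q\hat u$ moderate.
It needs no estimate of scale.
Stage~3 is a second order cone program, and so is Stage~2 when $\cV$ is a polytope.

\section{Existence and duality}
\label{sec:exist}
The minimum in~\eqref{eq:omega} is attained because $\sigma$ is a norm,
and the one in~\eqref{eq:clean} because $\gamma(Q)>0$ for $Q\neq0$.
Two familiar estimators satisfy~(I).

\begin{lemma}
\label{lem:initial}
\begin{itemize}
\item[(i)] Suppose that every $N-2m$ rows of $X$ have rank $q$.
The least trimmed squares estimator of Rousseeuw~\cite{rousseeuw} that retains $N-m$ residuals satisfies~(I) with
\[
\Lambda=2\sqrt{N/m}\;\max_{h\neq0}\;\max_{|J|=N-2m}\frac{\|Xh\|_{(m)}}{\|(Xh)_J\|}.
\]
If $X$ is a constant column, then $\Lambda=2/\sqrt{1-2\epsilon}$.
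\item[(ii)] Suppose that $\|Xh\|_\infty\leq A\|Xh\|_1/N$ for all $h$, and that $\epsilon\leq1/(4A)$.
The least absolute deviations estimator satisfies~(I) with $\Lambda=4A$.
\end{itemize}
\end{lemma}
With the second choice, and a box of variance components, all three stages can be solved to any prescribed accuracy in polynomial time.

Write $\sym(M)=(M+M^T)/2$.
A \emph{decomposition} of a symmetric matrix $H$ is a representation
\begin{equation}
\label{eq:decomp}
H=E+\sym(BV_0^{1/2})+F,
\end{equation}
in which $E$ is symmetric, $B$ is an $N\times N$ matrix with rows $B_i$, and $F=XM^T+MX^T$ for some $N\times q$ matrix $M$.
Let
\[
\sigma^*(E)=\frac{\|V_0^{-1/2}EV_0^{-1/2}\|_F}{\sqrt2},
\qquad
\gamma^*(B)=\sum_{i=1}^N\frac{\|B_i\|}{\sqrt{v_{ii}}}.
\]

\begin{proposition}
\label{prop:dual}
Suppose (V1)--(V2) hold.
Then $\omega(a)$ is the maximum of $\tau(H)$ over all $H\in(\cV-\cV)/2$
that have a decomposition with $\sigma^*(E)\leq1$ and $\gamma^*(B)\leq a$.
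\end{proposition}
The terms in~\eqref{eq:decomp} are three reasons why a change of covariance can go unnoticed.
The first is lost in sampling noise, and the last is absorbed by the fixed effects.
We will show that the middle term can be produced by replacing of the order of $\sqrt\kappa\,\gamma^*(B)$ responses.

\section{Global robustness}
\label{sec:global}
The next result compares the estimator with the quadratic form in the clean data.
It involves no distributional assumption.

\begin{theorem}
\label{th:stable}
Let $Q\in\mathcal{Q}$ be non-zero and write $\gamma=\gamma(Q)$.
Let $\beta$, $\beta_0$ and $u$ be arbitrary, and let $y$ differ from $X\beta+u$ in at most $m\geq1$ coordinates.
Then the vector $\hat u$ from Stages~1 and~3 satisfies
\[
|\hat u^TQ\hat u-u^TQu|
\leq
\frac1\gamma\Big(4\gamma\,\|u-X(\beta_0-\beta)\|_{(m)}+\|Qu\|_{(m)}\Big)^2.
\]
\end{theorem}
Under (I), the right hand side is bounded uniformly over the replacements.
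At every data set, more than $m$ replacements are therefore needed to carry $T_m$ to infinity.
If the rows of $X$ are in general position, Lemma~\ref{lem:initial}(i) allows $m=\lfloor(N-q)/2\rfloor$.
The replacements may be spread over all subjects, whereas the breakdown point in~\cite{lopuhaa} counts entire subjects.
On the other hand, that breakdown point also covers implosion, which we control only through the risk bound of the next section.

\section{The minimax risk}
\label{sec:minimax}
The following theorem is our main result.

\begin{theorem}
\label{th:minimax}
Suppose (V1)--(V3) hold. For every $X$ and every $m\geq0$,
\[
\cR(m)\geq\frac1{24}\,\omega\big(m/\sqrt\kappa\big).
\]
If $\beta_0$ satisfies~(I), then
\[
\cR(T_m,m)\leq204\,\nu\,\omega(m\lambda_m).
\]
\end{theorem}
When $\nu$, $\kappa$ and $\Lambda$ are bounded, the minimax risk thus lies between constant multiples of
$\omega(m)$ and $\omega(m)\log(e/\epsilon)$.
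For a fixed fraction of outliers this determines its exact order in any such sequence of designs.
Neither $N$ nor the dimension of $\cV$ appears in the constants.
The same factor $\log(1/\epsilon)$ separates the bounds in Ozminkowski \emph{et al}~\cite{ojn},
which are for Frobenius loss and independent vectors with bounded spectrum.

The upper bound uses normality only through the variance of $u^TQu$ and the tails of linear forms.
It therefore remains true, with another constant, when $u$ is a linear transformation of independent standardized sub-Gaussian variables.
In particular, the random effects need not be normal.

A logarithmic factor between $\cR(m)$ and $\omega(m)$ cannot be avoided in general.
From here on, $C$ denotes a universal constant, whose value may change.

\begin{proposition}
\label{prop:log}
For every integer $k\geq2$ there is a model without fixed effects, with $\nu=1$, $\kappa=2$ and $\epsilon=2^{-k}$,
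in which $\cR(m)\geq2/5$ and $\omega(m)\leq C\sqrt{(\log k)/k}$.
\end{proposition}
The worst case power of $\log(1/\epsilon)$ is thus between $1/2$ and $1$.
We do not know its value.

Condition (I) can be dropped if we compare with a multiple of $m$.
This gives a result for every matrix $X$, including those with extreme leverage points.

\begin{corollary}
\label{cor:anyX}
Suppose (V1)--(V3) hold, $q,m\geq1$ and $(5q+1)m\leq N$.
For every $X$ there is an estimator $T$ with
$\cR(T,m)\leq C\nu\sqrt\kappa\,q^2\log(e/\epsilon)\,\cR((5q+1)m)$.
\end{corollary}

For the whole vector of covariance parameters, one estimator serves for all norms.

\begin{corollary}
\label{cor:vector}
Let $\cV=\{V(\theta):\theta\in\Theta\}$, with $\theta\mapsto V(\theta)$ linear and one-to-one, and $\Theta\subset\R^l$ a convex body.
Suppose (V1)--(V3) and~(I) hold and $m\geq1$.
There is an estimator $\hat\theta$ such that, for every seminorm, the maximal risk $\sup\E\|\hat\theta-\theta\|$
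is at most $Cl\nu\sqrt\kappa\,\lambda_m$ times the minimax risk for that seminorm.
\end{corollary}

The number of outliers need not be known.
We use a variant of the method of Lepski~\cite{lepski}.
Let $m_0=0$ and $m_k=2^{k-1}$ for $k=1,\dots,K$, fix $t\geq1$, and put
\[
\varrho_k=C\nu\big(t+2\log(k+1)\big)\,\omega(m_k\lambda_{m_k}).
\]
Start from any estimator $T^\circ$, for instance REML.
For $k=0,1,\dots,K$ in turn, move the current value to the nearest point of $[T_{m_k}-2\varrho_k,T_{m_k}+2\varrho_k]$.
Call the final value $\widehat T$.

\begin{corollary}
\label{cor:adapt}
Suppose (V1)--(V2) hold, (I) holds for $m_1,\dots,m_K$, and $C$ is large enough.
With probability at least $1-9e^{-t}$, the clean data are such that
\begin{itemize}
\item[(i)] $|\widehat T-\tau(V)|\leq3\varrho_k$, for every $k$ and every replacement of at most $m_k$ responses;
\item[(ii)] $\widehat T=T^\circ$, if no response is replaced and $|T^\circ-\tau(V)|\leq\varrho_0$.
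\end{itemize}
\end{corollary}
Suppose the error of REML is $O_P(\omega(0))$, and let $t\to\infty$ slowly.
On clean data $\widehat T$ then coincides with REML with probability tending to one,
while it remains nearly minimax at all levels of contamination together.

\section{Asymptotic normality and efficiency}
\label{sec:asymp}
We now ask for the best limiting distribution when the outliers are present.
Consider a sequence of designs, indexed by $n$, with $V(\theta)=\sum_{j=1}^l\theta_jL_j$.
The matrices $L_j$ are positive semidefinite with a positive definite sum,
and we assume that $Q\mapsto(\tr(QL_j))_{j\leq l}$ maps $\mathcal{Q}$ onto $\R^l$.
The number $l$, a point $\theta^*\in(0,\infty)^l$ and a vector $c\neq0$ are fixed.
Everything else, including $m\geq1$, may depend on $n$.
With $V_0=V(\theta^*)$, define
\begin{equation}
\label{eq:s}
s^2(a)=\min\big\{\sigma^2(Q)+a^2\gamma^2(Q):Q\in\mathcal{Q},\ \tr(QL_j)=c_j\text{ for all }j\big\}.
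\end{equation}
Let $Q_a$ be the minimizer, and write $s_j(a)$ when $c$ is the $j$-th unit vector $e_j$.
The value $s^2(0)$ is the Cram\'er--Rao bound for $c^T\theta$ in the restricted likelihood,
that is, the usual asymptotic variance of REML~\cite{searle}.
We require sequences $a_n$ and $a_n'\geq0$ with the following properties.
\begin{itemize}
\item[(A1)] $a_n/(m\lambda_m)\to\infty$, $\sqrt\kappa\,a_n'/m\to0$ and $s(a_n)/s(a_n')\to1$.
\item[(A2)] $\max_js_j(a_n)\to0$.
\item[(A3)] $\|V_0^{1/2}Q_{a_n}V_0^{1/2}\|_{\op}/s(a_n)\to0$.
\end{itemize}
Condition (A1) says that $s$ is flat in a range around $m$.
Condition (A2) makes $\theta$ consistently estimable, and (A3) is the Lindeberg condition for a quadratic form.

The estimator does not use $\theta^*$.
For $\theta'\in(0,\infty)^l$, let $T(\theta',c)=\hat u^TQ\hat u$,
where $Q$ solves~\eqref{eq:s} with $V_0=V(\theta')$ and $a=a_n$, and $\hat u$ comes from Stages~1 and~3 with this $V_0$.
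Let $\mathbf1=(1,\dots,1)$, and let $\delta_n$ be the value of $\max_js_j(a_n)$ computed with $V_0=V(\mathbf1)$.
Following Le Cam's device, round $T(\mathbf1,e_j)$ to the nearest positive multiple $\tilde\theta_j$ of $\delta_n$.
The two-step estimator is $\widetilde T_n=T(\tilde\theta,c)$.
One initial estimator $\beta_0$ is used throughout, satisfying~(I) for $V_0=V(\mathbf1)$.

\begin{theorem}
\label{th:eff}
Suppose (A1)--(A3) hold.
\begin{itemize}
\item[(i)] For all sequences $\beta_n$ and $\theta_n=\theta^*+O(\delta_n)$, and all ways of replacing at most $m$ responses,
$(\widetilde T_n-c^T\theta_n)/s(a_n)$ converges in distribution to $Z\sim\cN(0,1)$.
\item[(ii)] Let $\ell$ be a bounded, continuous and even loss function, non-decreasing on $[0,\infty)$.
Every sequence of estimators $T_n'$ satisfies
\[
\lim_{K\to\infty}\liminf_{n\to\infty}\ \sup\ \E\,\ell\Big(\frac{T_n'-c^T\theta}{s(a_n)}\Big)\geq\E\,\ell(Z),
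\]
where the supremum is over $\|\theta-\theta^*\|\leq K\delta_n$, over $\beta$, and over all ways of replacing at most $m$ responses.
\end{itemize}
\end{theorem}
Hence $s^2(a_n)$ is the exact information bound under contamination.
If $m\lambda_m\gamma(Q_0)=o(s(0))$, then (A1) holds with $a_n'=0$ and a suitable $a_n$, and the outliers cost no efficiency.
Condition (A1) can also hold at a higher level of $s$.
In that case the rate of REML may be preserved, while its variance is out of reach for every estimator.

\section{Application}
\label{sec:appl}
We evaluate $\omega$ in three models.
In each of them $V_0$ is the upper corner of the parameter box, $\nu=1$ and $\kappa\leq3$,
and $\Lambda$ is bounded for $\epsilon\leq1/3$ by Lemma~\ref{lem:initial}.
Theorem~\ref{th:minimax} then gives the minimax risk up to a factor of order $\log(e/\epsilon)$.
The symbol $\asymp$ denotes equality up to constant factors.

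\begin{proposition}
\label{prop:examples}
\begin{itemize}
\item[(i)] Consider the one-way layout with an intercept and group sizes $n_i\geq2$.
Let the error variance $\theta_e$ and the group variance $\theta_a$ lie in $[0,1]$.
For the target $\theta_a$,
\[
\omega(m)\asymp\min\{1,\varphi(m)\},\qquad
\varphi(m)=\min_{t>0}\frac{\big(\sum_i\min(n_i,t)^2\big)^{1/2}+m}{\sum_i\min(n_i,t)}.
\]
\item[(ii)] Consider a complete table with $n_1\geq2$ rows, $n_2\geq2$ columns and one response per cell,
with an intercept and crossed random row and column effects.
Let the error and column variances lie in $[0,1]$, and the row variance $\theta_a$ in $[0,\delta]$, where $0<\delta\leq1$.
For the target $\theta_a$,
\[
\omega(m)\asymp\min\Big\{\delta,\ \frac{\delta+1/n_2}{\sqrt{n_1}}+\epsilon\sqrt{\delta+1/n_2}\Big\}.
\]
\item[(iii)] Let the mean be zero and $V=\theta_eI+\theta_gK$, with $\theta_e,\theta_g\in[0,1]$ and $K$ a correlation matrix.
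Suppose $\|K\|_{\op}\leq A$ and all rows of $K-I$ have norm in $[\rho,A\rho]$, where $\rho>0$.
For the target $\theta_g$, with constants depending on $A$,
\[
\omega(m)\asymp\min\big\{1,(N^{-1/2}+\epsilon)/\rho\big\}.
\]
\end{itemize}
\end{proposition}

In (i), the weight of a group is proportional to $\min(n_i,t)$.
Without outliers all groups receive about the same weight.
As $m$ grows, the weight moves to the large groups, which are more expensive to corrupt.

In (ii), $\omega(m)$ is small compared with $\delta$ precisely when $n_1$ is large and $\delta$ is large compared with
\[
\frac1{n_2\sqrt{n_1}}+\frac{\epsilon}{\sqrt{n_2}}+\epsilon^2.
\]
The smallest row variance that can be resolved thus passes through three regimes as the contamination increases.
For fixed positive variances and $n_1,n_2\to\infty$, Theorem~\ref{th:eff} gives full efficiency for $\theta_a$
whenever $m\log(e/\epsilon)=o(n_2\sqrt{n_1})$.
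In a square table this permits many outliers in every row and every column.

In (iii), a kinship matrix built from $p\geq N$ independent markers typically has $\rho^2$ of order $N/p$.
The modulus for the genetic variance is then of order $\min\{1,\sqrt p/N+\epsilon\sqrt{p/N}\}$.
A fraction of order $\sqrt{N/p}$ of corrupted phenotypes rules out uniformly consistent estimation,
even when this fraction tends to zero and the clean data determine $\theta_g$ accurately.

Finally, we give a design in which the information bound lies strictly above that of REML.

\begin{proposition}
\label{prop:loss}
Consider a one-way layout with mean zero, $\theta^*=(1,1)$, $G$ groups of size $2$ and $G$ groups of size $n$, where $G,n\to\infty$.
Suppose $m/\sqrt G\to\infty$ and $m\log(e/\epsilon)=o(n\sqrt G)$.
Then (A1)--(A3) hold for the target $\theta_a$, with $s^2(a_n)\sim2/G$, whereas $s^2(0)\sim18/(13G)$.
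\end{proposition}
Over this entire range of $m$, the highest attainable efficiency is $9/13$, and $\widetilde T_n$ attains it.

\newpage
\section{Supplemental Material}
We write $\langle A,B\rangle=\tr(A^TB)$.
Outside the examples we take $D=I$.

\subsection{Proofs for Section~\ref{sec:exist}}
\paragraph*{Proof of Lemma~\ref{lem:initial}}
\begin{proof}
Let $S$ be the set of replaced coordinates and $f=X(\beta_0-\beta)$.

(i) The trimmed sum of squares is at most $\|u\|^2$ at $\beta$, and hence at $\beta_0$.
Among the coordinates retained at $\beta_0$ there is a set $J$ of $N-2m$ coordinates outside $S$.
On $J$ we have $f=u-r$, so that $\|f_J\|\leq2\|u\|$.
Now use the definition of $\Lambda$.

(ii) The inequality $\|y-X\beta-f\|_1\leq\|y-X\beta\|_1$ and the triangle inequality give
$\|f_{S^c}\|_1-\|f_S\|_1\leq2\|u\|_1$.
Since $\|f_S\|_1\leq mA\|f\|_1/N\leq\|f\|_1/4$, we get $\|f\|_1\leq4\sqrt N\|u\|$.
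Therefore $\|f\|_{(m)}\leq\sqrt m\,A\|f\|_1/N\leq4A\sqrt{m/N}\|u\|$.
\end{proof}

\paragraph*{Proof of Proposition~\ref{prop:dual}}
\begin{proof}
For symmetric $Q$, the number $\langle Q,\sym(BV_0^{1/2})\rangle$ is the sum over $i$ of the inner products of $B_i$
with $V_0^{1/2}Qe_i$, and $\|V_0^{1/2}Qe_i\|^2=(QV_0Q)_{ii}$.
It follows that
\begin{equation}
\label{eq:support}
\sigma(Q)=\max_{\sigma^*(E)\leq1}\langle Q,E\rangle,
\qquad
a\gamma(Q)=\max_{\gamma^*(B)\leq a}\langle Q,\sym(BV_0^{1/2})\rangle.
\end{equation}
Also $b(Q)$ is the maximum of $\tau(H)-\langle Q,H\rangle$ over $H\in(\cV-\cV)/2$.
Thus
\[
\omega(a)=\min_{Q\in\mathcal{Q}}\max_{H,E,B}\big\{\tau(H)-\langle Q,H-E-\sym(BV_0^{1/2})\rangle\big\}.
\]
The expression is affine in $Q$ and in $(H,E,B)$, and the latter ranges over a compact convex set.
By the minimax theorem we may interchange the two operations.
The infimum over $Q$ is $\tau(H)$ if $H-E-\sym(BV_0^{1/2})$ is orthogonal to $\mathcal{Q}$, and $-\infty$ otherwise.
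Because $\langle Q,XM^T+MX^T\rangle=2\tr(M^TQX)$, the orthogonal complement of $\mathcal{Q}$
consists of the matrices $F$ in~\eqref{eq:decomp}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:global}}
\paragraph*{Proof of Theorem~\ref{th:stable}}
\begin{proof}
Put $v=u-X(\beta_0-\beta)$.
Since $QX=0$, we have $Qv=Qu$ and $v^TQv=u^TQu$.
Let $S$ be the set of replaced coordinates, so that $r=v$ outside $S$, and let $J$ be the set of coordinates that Stage~1 sets to zero.
As $|S|\leq|J|=m$, we have $|S\setminus J|\leq|J\setminus S|$.
No residual in $S\setminus J$ is larger in absolute value than any residual in $J\setminus S$.
Hence
\[
\|r_{S\setminus J}\|\leq\|r_{J\setminus S}\|=\|v_{J\setminus S}\|\leq\|v\|_{(m)}.
\]
The vector $z-v$ vanishes outside $S\cup J$, and
$\|z-v\|\leq\|v_{S\cup J}\|+\|r_{S\setminus J}\|\leq(1+\sqrt2)\|v\|_{(m)}$.
A vector $x$ with at most $2m$ non-zero coordinates has $\|x\|_{(m)}^*\leq\sqrt2\|x\|$.
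Therefore $p_0=\|v-z\|_{(m)}^*\leq4\|v\|_{(m)}$.

Let $g_0=\|Qv\|_{(m)}$, $p=\|\hat u-z\|_{(m)}^*$ and $g=\|Q\hat u\|_{(m)}$.
The definition of $\hat u$ gives $\gamma p+g\leq\gamma p_0+g_0$.
By symmetry of $Q$,
\[
|\hat u^TQ\hat u-v^TQv|
=|(\hat u-v)^TQ(\hat u+v)|
\leq(p+p_0)(g+g_0)
\leq\frac{(\gamma p+\gamma p_0+g+g_0)^2}{4\gamma}
\leq\frac{(\gamma p_0+g_0)^2}{\gamma}.
\]
Inserting the bound for $p_0$ completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:minimax}}
\begin{lemma}
\label{lem:top}
Let $x\in\R^N$ have centered normal coordinates with variances at most $s^2$ and arbitrary dependence.
Then $\E\|x\|_{(m)}^2\leq4s^2m\log(eN/m)$, and
$\|x\|_{(m)}^2\leq4s^2m\{\log(eN/m)+t\}$ with probability at least $1-e^{-t}$.
\end{lemma}
\begin{proof}
By convexity, $\exp\{\|x\|_{(m)}^2/(4s^2m)\}\leq m^{-1}\sum_{i=1}^N\exp\{x_i^2/(4s^2)\}$.
The right hand side has expectation at most $\sqrt2N/m$.
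Apply the inequalities of Jensen and Markov.
\end{proof}

The next lemma constructs the replacements.
It first moves all coordinates by small amounts, and then exchanges many small moves for a few large ones.

\begin{lemma}
\label{lem:couple}
Suppose (V3) holds.
Let $W,W'\succeq V_0/4$ and $W'-W=\sym(BV_0^{1/2})$.
There are $x\sim\cN(0,W)$ and $x'\sim\cN(0,W')$ on one probability space, such that
\[
\E\,\#\{i:x_i\neq x_i'\}\leq\frac4\pi\sqrt\kappa\,\gamma^*(B).
\]
\end{lemma}
\begin{proof}
For $0\leq t\leq1$, let $U_t=(1-t)W+tW'-I/(8\kappa)$.
By (V3), $U_t\succeq V_0/8$.
With $M=BV_0^{1/2}/2$, the derivative of $U_t$ is $M+M^T$.
Let $\xi(0)\sim\cN(0,U_0)$ and solve the linear differential equation
\[
\dot\xi(t)=MU_t^{-1}\xi(t).
\]
Then $\xi(t)$ is centered normal, and its covariance matrix solves
$\dot\Sigma_t=MU_t^{-1}\Sigma_t+\Sigma_tU_t^{-1}M^T$ with $\Sigma_0=U_0$.
Since $U_t$ solves the same equation, $\Sigma_t=U_t$.
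The variance of $\dot\xi_i(t)$ is therefore $(MU_t^{-1}M^T)_{ii}\leq2\|B_i\|^2$.
Integration over $t$ gives
\[
\E|\xi_i(1)-\xi_i(0)|\leq2\|B_i\|/\sqrt\pi.
\]
Given $\xi$, draw the pairs $(x_i,x_i')$ independently from maximal couplings of
$\cN(\xi_i(0),1/(8\kappa))$ and $\cN(\xi_i(1),1/(8\kappa))$.
Then $x$ and $x'$ have the required distributions.
The total variation distance between $\cN(\mu,s^2)$ and $\cN(\mu',s^2)$ is at most $|\mu-\mu'|/(s\sqrt{2\pi})$.
Hence $P(x_i\neq x_i')\leq2\sqrt{\kappa/\pi}\,\E|\xi_i(1)-\xi_i(0)|\leq4\sqrt\kappa\|B_i\|/\pi$.
Sum over $i$.
\end{proof}

\paragraph*{Proof of Theorem~\ref{th:minimax}}
\begin{proof}
\emph{Upper bound.}
Let $Q$ be the matrix from Stage~2 and $\gamma=\gamma(Q)$.
By Theorem~\ref{th:stable} and (I), for every replacement of at most $m$ responses,
\begin{equation}
\label{eq:error}
|T_m-\tau(V)|\leq b(Q)+|u^TQu-\tr(QV)|+Y,
\end{equation}
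where $Y=0$ if $m=0$ or $Q=0$, and otherwise
\[
Y=48\gamma\|u\|_{(m)}^2+48\gamma\Lambda^2\frac mN\|u\|^2+\frac3\gamma\|Qu\|_{(m)}^2.
\]
By (V2), the coordinates of $u$ have variance at most $\nu$, and those of $Qu$ at most $\nu\gamma^2$.
Lemma~\ref{lem:top} yields
\begin{equation}
\label{eq:Y}
\E|\hat u^TQ\hat u-u^TQu|\leq\E Y\leq204\,\nu\,m\lambda_m\gamma(Q).
\end{equation}
The standard deviation of $u^TQu$ is $\sqrt2\|V^{1/2}QV^{1/2}\|_F\leq\nu\sigma(Q)$.
Taking expectations in~\eqref{eq:error} proves the upper bound.
Note that~\eqref{eq:Y} holds for any $Q\in\mathcal{Q}$ used in Stage~3.

\emph{Lower bound.}
By Proposition~\ref{prop:dual}, there are $V,V'\in\cV$, such that $H=(V-V')/2$ has $\tau(H)=\omega(m/\sqrt\kappa)$
and a decomposition with $\sigma^*(E)\leq1$ and $\gamma^*(B)\leq m/\sqrt\kappa$.
The matrices
\[
V_1=\tfrac12V_0+\tfrac14V+\tfrac14V',\qquad
V_2=V_1+\tfrac16H=\tfrac12V_0+\tfrac13V+\tfrac16V'
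\]
belong to $\cV$.
Give $\beta$ the prior distribution $\cN(0,\zeta I)$.
Under $V_j$, the clean vector then has distribution $\cN(0,W_j)$, where $W_j=V_j+\zeta XX^T$.
Both matrices dominate $\Gamma=V_0/2+\zeta XX^T$.

Since $\|\Gamma^{-1/2}X\|_{\op}\leq\zeta^{-1/2}$ and $\Gamma\succeq V_0/2$, we have
\begin{equation}
\label{eq:F}
\|\Gamma^{-1/2}F\Gamma^{-1/2}\|_F\to0,\qquad\text{as }\zeta\to\infty.
\end{equation}
Moreover $\|\Gamma^{-1/2}E\Gamma^{-1/2}\|_F\leq2\sqrt2$.
Fix $\zeta$ so large that $\|\Gamma^{-1/2}(E+F)\Gamma^{-1/2}\|_F\leq3$, and define
\[
W'=W_2-\tfrac16(E+F)=W_1+\tfrac16\sym(BV_0^{1/2}).
\]
Then $W'\succeq\Gamma/2\succeq V_0/4$.
The eigenvalues $\mu_i$ of $W_2^{-1/2}(W'-W_2)W_2^{-1/2}$ satisfy $\sum\mu_i^2\leq1/4$.
The Kullback--Leibler divergence of $\cN(0,W')$ from $\cN(0,W_2)$ is
$\frac12\sum\{\mu_i-\log(1+\mu_i)\}\leq\frac12\sum\mu_i^2\leq\frac18$.
By Pinsker's inequality their total variation distance is at most $1/4$.

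Apply Lemma~\ref{lem:couple} to $W_1$ and $W'$.
The expected number of differing coordinates is at most $2m/(3\pi)$,
so the probability that more than $m$ differ is below $1/4$.
Under $V_1$, draw $x'$ from the coupling given $x=y^*$.
Put $y=x'$ if this changes at most $m$ coordinates, and $y=y^*$ otherwise.
Under $V_2$, put $y=y^*$.
The two distributions of $y$ are at total variation distance at most $1/2$, and the two targets differ by $\tau(H)/6$.
For any estimator, the sum of the two expected absolute errors is thus at least $\tau(H)/12$.
Each of them is an average over $\beta$, and so is at most the maximal risk.
\end{proof}

\paragraph*{Proof of Proposition~\ref{prop:log}}
\begin{proof}
Let $G=2^k$ and $\eta=1/(200G\log(2k))$, and take an integer $m\geq1/\eta$.
Let $Z$ be the incidence matrix of $G$ groups of size $m$.
Let $U$ be the $G\times k$ matrix whose rows are the vectors in $\{-1,1\}^k$, divided by $\sqrt G$.
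Its columns are orthonormal, so $P=UU^T$ is a projection.
For $\theta\in[0,1]$, consider
\[
u=Z(Uw+\xi)+e,\qquad w\sim\cN(0,\theta\eta I),\quad\xi\sim\cN(0,I-P),\quad e\sim\cN(0,I),
\]
with independent terms and target $\theta$.
With $V_0$ the covariance matrix at $\theta=1$, we may take $\nu=1$ and $\kappa=2$.

Take $Q=ZPZ^T/(m^2\eta k)$.
The vector $\bar w=U^TZ^Tu/m$ has distribution $\cN(0,(\theta\eta+1/m)I)$, and
$u^TQu=\|\bar w\|^2/(\eta k)$ and $Qu=ZU\bar w/(m\eta k)$.
Hence $b(Q)=0$, $\sigma(Q)\leq2\sqrt{2/k}$ and $m\gamma(Q)\leq2/\sqrt{\eta kG}$.
This proves the bound on $\omega(m)$.

Now let $\theta=1$.
The cube is the convex hull of its vertices, so there is a measurable $f=f(w)\in\R^G$
with $U^Tf=w$ and $\|f\|_1=\sqrt G\|w\|_\infty$.
Then $\E\|f\|_1\leq\sqrt{2G\eta\log(2k)}=1/10$.
We have $Uw+\xi=f+\xi-(I-P)f$, and shifting $\xi$ by $(I-P)f$ changes its distribution by at most $\|f\|_1/\sqrt{2\pi}$ in total variation.
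So the distribution of $u$ is within $0.04$ of that of $Z(f+\xi)+e$.
Coupling the coordinates of $e$ maximally, as in Lemma~\ref{lem:couple}, we can obtain the latter vector from a copy of $Z\xi+e$
by changing on average at most $m\E\|f\|_1/\sqrt{2\pi}\leq0.04m$ coordinates.
Thus $m$ replacements bring the data at $\theta=0$ within total variation distance $0.08$ of the clean data at $\theta=1$.
It follows that $\cR(m)\geq0.46$.
\end{proof}

\paragraph*{Proof of Corollary~\ref{cor:anyX}}
\begin{proof}
Repeat the following step $4m+1$ times: among the remaining rows of $X$, choose a basis of their span with maximal volume, and remove it.
Let $S_0$ be the set of removed indices and $J$ its complement, so that $|S_0|\leq5qm$.
By Cramer's rule, every row in $J$ is a combination of each of the bases with coefficients in $[-1,1]$.

Let $\beta_0$ minimize the $(2m+1)$-th largest absolute residual, and put $\eta=\|u\|_{(m)}/\sqrt m$.
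At most $2m$ absolute residuals exceed $\eta$ at $\beta$, and hence the same holds at $\beta_0$.
So $f=X(\beta_0-\beta)$ satisfies $|f_i|\leq2\eta$ outside a set of $4m$ indices, and in particular on one of the bases.
This gives $|f_i|\leq2q\eta$ on $J$, so that $\|f_J\|_{(m)}\leq2q\|u\|_{(m)}$.

Append to $X$ the columns $e_i$, $i\in S_0$, and let $\omega^+$ be the modulus for this larger design.
Let $Q$ attain $\omega^+(a)$ for $a=q^2m\log(e/\epsilon)$.
Then $Q$ vanishes outside $J\times J$.
Apply Stages~1 and~3 to the coordinates in $J$.
Theorem~\ref{th:stable} and Lemma~\ref{lem:top} show, as before, that the risk is at most $C\nu\omega^+(a)$.
An observation from the larger model with $m$ replacements is an observation from the original model with at most $(5q+1)m$ replacements.
By Theorem~\ref{th:minimax}, $\cR((5q+1)m)\geq\omega^+(m/\sqrt\kappa)/24$.
Since $\omega^+(a)\leq(a\sqrt\kappa/m)\,\omega^+(m/\sqrt\kappa)$, the result follows.
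\end{proof}

\paragraph*{Proof of Corollary~\ref{cor:vector}}
\begin{proof}
Let $\mathcal{K}$ be the set of $h\in\R^l$ for which $V(h)$ is feasible in Proposition~\ref{prop:dual} with $a=m\lambda_m$.
It is a symmetric convex body, and for the target $c^T\theta$ we have $\omega(m\lambda_m)=\max_{h\in\mathcal{K}}c^Th$.
Choose $h_1,\dots,h_l\in\mathcal{K}$ with maximal determinant, and let $c_1,\dots,c_l$ be the dual basis.
By Cramer's rule, $|c_j^Th|\leq1$ on $\mathcal{K}$.
Let $T^{(j)}$ be the estimator $T_m$ for $c_j^T\theta$, and put $\hat\theta=\sum_jT^{(j)}h_j$.

Given a seminorm, let $h$ maximize it on $\mathcal{K}$.
By Theorem~\ref{th:minimax}, $\E\|\hat\theta-\theta\|\leq204\nu l\|h\|$.
Choose $c$ with $c^Th=\|h\|$ and $|c^Tx|\leq\|x\|$ for all $x$.
The minimax risk for the seminorm is at least that for $c^T\theta$, which is at least $\|h\|/(24\sqrt\kappa\lambda_m)$.
\end{proof}

\paragraph*{Proof of Corollary~\ref{cor:adapt}}
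\begin{proof}
For $x\geq1$, Bernstein's inequality for weighted sums of chi-square variables gives
$|u^TQu-\tr(QV)|\leq C\nu\sigma(Q)x$ with probability at least $1-2e^{-x}$.
Apply Lemma~\ref{lem:top} to the three terms of $Y$, using $\|u\|=\|u\|_{(N)}$.
The right hand side of~\eqref{eq:error}, which depends only on $u$, is then at most $C\nu x\,\omega(m\lambda_m)$
with probability at least $1-5e^{-x}$.
Take $x=t+2\log(k+1)$ at level $k$.
With probability at least $1-9e^{-t}$, we get $|T_{m_k}-\tau(V)|\leq\varrho_k$ for all $k$ and all replacements of at most $m_k$ responses.

On this event, suppose at most $m_k$ responses are replaced.
After step $k$ the error is at most $3\varrho_k$.
All later intervals contain $\tau(V)$, so the later steps do not increase the error.
This proves~(i).
In the situation of (ii), $|T^\circ-T_{m_k}|\leq\varrho_0+\varrho_k\leq2\varrho_k$ for all $k$, so the value is never moved.
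\end{proof}

\subsection{Proofs for Section~\ref{sec:asymp}}
\paragraph*{Proof of Theorem~\ref{th:eff}}
\begin{proof}
Write $a=a_n$, $a'=a_n'$ and $s=s(a)$.
Since $\sigma^2$ is a quadratic form and $\gamma^2$ is convex, every $Q$ that is feasible in~\eqref{eq:s} satisfies, for all $x\geq0$,
\begin{equation}
\label{eq:strong}
\sigma^2(Q-Q_x)\leq\sigma^2(Q)+x^2\gamma^2(Q)-s^2(x).
\end{equation}
We have $s^2(a')\leq\sigma^2(Q_a)+(a'/a)^2s^2$ and $a'/a\to0$.
Together with (A1), and~\eqref{eq:strong} for $x=a'$, this gives
\begin{equation}
\label{eq:close}
\sigma(Q_a)/s\to1,\qquad\sigma(Q_a-Q_{a'})=o(s).
\end{equation}

(i) When $V_0=V(\theta')$ and $\theta'$ varies in a compact subset of $(0,\infty)^l$,
the quantities $\sigma$, $\gamma$, $D$ and $\Lambda$ change by bounded factors.
In particular $\delta_n\asymp\max_js_j(a)\to0$.
The matrices in~\eqref{eq:s} give unbiased quadratic forms, so~\eqref{eq:Y} and (A1) imply $T(\mathbf1,e_j)-\theta_{n,j}=O_P(\delta_n)$.
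Hence $\tilde\theta=\theta^*+O_P(\delta_n)$.
For each $K$, the number of grid points within distance $K\delta_n$ of $\theta^*$ is bounded.
By a union bound, the relation
\begin{equation}
\label{eq:linear}
T(\theta_n',c)=u^TQ_au+o_P(s)
\end{equation}
holds with $\tilde\theta$ in place of $\theta_n'$, once it holds for every non-random sequence $\theta_n'\to\theta^*$.

For such a sequence, $V(\theta_n')$ and $V(\theta_n)$ lie between $(1-o(1))V_0$ and $(1+o(1))V_0$.
The norms $\sigma$ and $\gamma$ computed at $\theta_n'$ are therefore $1+o(1)$ times those at $\theta^*$, uniformly in $Q$.
It follows that the matrix $Q'$ used in $T(\theta_n',c)$ has $\sigma^2(Q')+a^2\gamma^2(Q')\leq(1+o(1))s^2$.
By~\eqref{eq:Y}, $T(\theta_n',c)-u^TQ'u=O_P(m\lambda_ms/a)=o_P(s)$.
The variable $u^T(Q'-Q_a)u$ has mean zero, and by~\eqref{eq:strong} its standard deviation is $o(s)$.
This proves~\eqref{eq:linear}.

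Finally, $u^TQ_au-c^T\theta_n$ is a weighted sum of independent centered $\chi_1^2$ variables.
Its variance is $(1+o(1))s^2$ by~\eqref{eq:close}, and its largest weight is $o(s)$ by (A3).
Lyapunov's central limit theorem gives~(i).

(ii) As a function of $c$, the number $s(a')$ is the quotient of the norm $(\sigma^2+a'^2\gamma^2)^{1/2}$ on $\mathcal{Q}$
under the map $Q\mapsto(\tr(QL_j))_j$.
So there is an $h\in\R^l$ with $c^Th=s(a')$ and
\begin{equation}
\label{eq:h}
|\langle Q,V(h)\rangle|\leq\big(\sigma^2(Q)+a'^2\gamma^2(Q)\big)^{1/2},\qquad Q\in\mathcal{Q}.
\end{equation}
In particular $|h_j|\leq s_j(a')=O(\delta_n)$.
By~\eqref{eq:support}, the right hand side of~\eqref{eq:h} is the support function of the compact convex set of matrices
$E+\sym(BV_0^{1/2})$ with $\sigma^*(E)^2+\gamma^*(B)^2/a'^2\leq1$, where $B=0$ if $a'=0$.
Hence $V(h)$ has a decomposition~\eqref{eq:decomp} with such $E$ and $B$.
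For $Q=Q_{a'}$,
\[
s(a')=\langle Q,V(h)\rangle\leq\sigma(Q)\sigma^*(E)+\gamma(Q)\gamma^*(B)\leq s(a').
\]
Equality in the Cauchy--Schwarz inequality shows that $V_0^{-1/2}EV_0^{-1/2}$ is a multiple of $V_0^{1/2}Q_{a'}V_0^{1/2}$.
Its Frobenius norm is at most $\sqrt2$, so by~\eqref{eq:close} and (A3) its operator norm tends to zero.

Give $\beta$ the prior distribution $\cN(0,\zeta_nI)$ and let $\Gamma=V_0+\zeta_nXX^T$.
As in~\eqref{eq:F}, choose $\zeta_n$ so that $\|\Gamma^{-1/2}F\Gamma^{-1/2}\|_F\to0$.
The eigenvalues $\mu_i$ of $\Gamma^{-1/2}(E+F)\Gamma^{-1/2}$ then satisfy $\max|\mu_i|\to0$ and $I_n=\frac12\sum\mu_i^2\leq1+o(1)$.

Fix $t\in\R$.
At $\theta=\theta^*+th$ the clean data have distribution $\cN(0,\Gamma+tV(h))$.
For large $n$, both this covariance matrix and $\Gamma+t(E+F)$ dominate $V_0/4$.
Lemma~\ref{lem:couple} couples the two distributions with on average $O(\sqrt\kappa a')=o(m)$ differing coordinates.
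By replacing at most $m$ responses we can thus bring the distribution of $y$ within total variation distance $o(1)$ of
$P_{n,t}=\cN(0,\Gamma+t(E+F))$.
Under $P_{n,0}$, with independent standard normal $\xi_i$,
\[
\log\frac{dP_{n,t}}{dP_{n,0}}
=\frac12\sum_i\Big\{\frac{t\mu_i\xi_i^2}{1+t\mu_i}-\log(1+t\mu_i)\Big\}
=\frac t2\sum_i\mu_i(\xi_i^2-1)-\frac{t^2}2I_n+o_P(1).
\]
Add to this experiment an independent observation from $\cN(t\sqrt{(1-I_n)_+},1)$, which estimators are free to ignore.
The log likelihood ratio becomes $t\Delta_n-t^2/2+o_P(1)$, with $\Delta_n$ asymptotically standard normal.
For experiments with this expansion, the H\'ajek--Le Cam theorem~\cite[Theorem~3.11.5]{vw} states that all statistics $S_n$ satisfy
\[
\sup_{\mathcal{T}\subset\R\text{ finite}}\ \liminf_{n\to\infty}\ \max_{t\in\mathcal{T}}\ \E_{n,t}\,\ell(S_n-t)\geq\E\,\ell(Z).
\]
Take $S_n=(T_n'-c^T\theta^*)/s$.
At $\theta=\theta^*+th$ we have $(T_n'-c^T\theta)/s=S_n-t+o(1)$, by (A1).
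Since $\ell$ is bounded and uniformly continuous and $\|th\|=O(\delta_n)$, part~(ii) follows.
\end{proof}

\subsection{Proofs for Section~\ref{sec:appl}}
\paragraph*{Proof of Proposition~\ref{prop:examples}}
\begin{proof}
(i) Let $w$ range over probability vectors.
Subject to $w_i\leq\alpha n_i$ for all $i$, the norm $\|w\|$ is minimized by $w_i=\alpha\min(n_i,t)$ for some $t$.
Together with the minimax theorem, this gives
\begin{equation}
\label{eq:phi}
\varphi(m)=\min_w\Big\{\|w\|+m\max_i\frac{w_i}{n_i}\Big\}=\max_{x,x'}\min_i(x_i+x_i'),
\end{equation}
where $x$ and $x'$ are non-negative, $\|x\|\leq1$ and $\sum n_ix_i'\leq m$.

Let $J_i$ be the $n_i\times n_i$ matrix of ones, and let $Q^w$ be block diagonal with blocks $w_i(J_i-I)/(n_i(n_i-1))$.
Then $\tr(Q^wV)=\theta_a$, and the eigenvalues of the blocks give
\begin{equation}
\label{eq:Qw}
\sigma^2(Q^w)=2\sum_iw_i^2\Big\{\Big(1+\frac1{n_i}\Big)^2+\frac1{n_i^2(n_i-1)}\Big\}\leq5\|w\|^2.
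\end{equation}
A coordinate of $Q^wu$ in group $i$ is $w_i/n_i$ times an average of variables with variance $2$, so that $\gamma(Q^w)\leq2\max w_i/n_i$.
The vector $f=Q^w\mathbf1$ has coordinates $w_i/n_i$, with $f^T\mathbf1=1$ and $f^TV_0f\leq2\|w\|^2$.
Hence $Q=Q^w-ff^T$ belongs to $\mathcal{Q}$, with $b(Q)+\sigma(Q)\leq C\|w\|$ and $\gamma(Q)\leq C\max w_i/n_i$.
This gives $\omega(m)\leq C\varphi(m)$, and $Q=0$ gives $\omega(m)\leq1/2$.

Conversely, let $\delta=\min\{1/2,\varphi(m)\}$.
Decrease the optimal $x$ and $x'$ in~\eqref{eq:phi} until $x_i+x_i'=\delta$ for all $i$.
Let $H$ and $E$ be block diagonal with blocks $\delta J_i$ and $x_iJ_i$, and put $B=(H-E)V_0^{-1/2}$.
Since $\mathbf1^T(I+J_i)^{-1}\mathbf1\leq1$, we have $\sigma^*(E)\leq1$, and the rows of $B$ in group $i$ have norm at most $x_i'$.
So $\gamma^*(B)\leq m$, and Proposition~\ref{prop:dual} gives $\omega(m)\geq\delta$.

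(ii) Let $\Pi_1$ be the projection on the centered vectors that are constant within rows, and $\Pi_0$ the projection on the interactions.
Their ranks are $k_1=n_1-1$ and $k_0=(n_1-1)(n_2-1)$, and their diagonals are constant.
With $\mu=1+n_2\delta$, we have $V_0\Pi_1=\mu\Pi_1$, $V_0\Pi_0=\Pi_0$ and $v_{ii}=2+\delta$.
The matrix $Q=(\Pi_1/k_1-\Pi_0/k_0)/n_2$ belongs to $\mathcal{Q}$, and $b(Q)=0$,
\[
\sigma^2(Q)=\frac2{n_2^2}\Big(\frac{\mu^2}{k_1}+\frac1{k_0}\Big)\asymp\frac{\mu^2}{n_1n_2^2},
\qquad
\gamma^2(Q)=\frac{2+\delta}{Nn_2^2}\Big(\frac\mu{k_1}+\frac1{k_0}\Big)\asymp\frac{\mu}{n_2N^2}.
\]
Together with $Q=0$ this proves the upper bound.
A change $h\in(0,\delta/2]$ in $\theta_a$ gives $H=hn_2\Pi_1+F$, with $F$ a multiple of $\mathbf1\mathbf1^T$.
We may take $E=hn_2\Pi_1$ and $B=0$, or $E=0$ and $B=hn_2\Pi_1/\sqrt\mu$.
In these two cases
\[
\sigma^*(E)=\frac{hn_2\sqrt{k_1}}{\sqrt2\,\mu},\qquad\gamma^*(B)\asymp hN\sqrt{n_2/\mu}.
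\]
Using the better choice in Proposition~\ref{prop:dual} proves the lower bound.

The same calculations at a fixed $\theta^*$, with $n_1,n_2\to\infty$, justify the efficiency statement in Section~\ref{sec:appl}.
The first decomposition gives $s(0)\geq h/\sigma^*(E)\sim\sigma(Q)\asymp n_1^{-1/2}$, whereas $\gamma(Q)\asymp1/N$.
So (A1) holds with $a_n'=0$ and $m\lambda_m\ll a_n\ll N/\sqrt{n_1}$.
The analysis of variance estimators of the three components give (A2).
Condition (A3) follows from~\eqref{eq:strong} and $\|V_0^{1/2}QV_0^{1/2}\|_{\op}=O(1/n_1)$.

(iii) Put $M=K-I$, and note that $I\preceq V_0\preceq(1+A)I$ and $\|M\|_F\asymp\rho\sqrt N$.
For $Q=M/\|M\|_F^2$ we have $b(Q)=0$, $\sigma(Q)\asymp1/(\rho\sqrt N)$ and $\gamma(Q)\asymp1/(\rho N)$.
Together with $Q=0$ this proves the upper bound.
For $0<h\leq1/2$, the matrix $H=hM$ belongs to $(\cV-\cV)/2$ and has $\tau(H)=h$.
Taking $E=H$ gives $\sigma^*(E)\asymp h\rho\sqrt N$, and taking $B=HV_0^{-1/2}$ gives $\gamma^*(B)\asymp h\rho N$.
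Proposition~\ref{prop:dual} now gives the lower bound.
\end{proof}

\paragraph*{Proof of Proposition~\ref{prop:loss}}
\begin{proof}
Here $\kappa=2$ and $\Lambda=0$.
Choose sequences with $\sqrt G\ll a_n'\ll m$ and $m\lambda_m\ll a_n\ll n\sqrt G$.
Let $w_i=1/G$ on the large groups and $w_i=0$ on the small ones.
By~\eqref{eq:Qw} and $\gamma(Q^w)\leq2/(nG)$,
\[
s^2(a_n)\leq\sigma^2(Q^w)+a_n^2\gamma^2(Q^w)\leq(2+o(1))/G.
\]
For a lower bound, decompose the matrix with blocks $J_i$ as in the previous proof,
assigning the large groups to $E$ and the small groups to $B$.
Then $\sigma^*(E)\leq\sqrt{G/2}$ and $\gamma^*(B)\leq2G$.
Taking the inner product with $Q_{a_n'}$ gives $1\leq s(a_n')(\sqrt{G/2}+2G/a_n')$.
Hence $s^2(a_n')\geq(2-o(1))/G$, which proves (A1) and $s^2(a_n)\sim2/G$.

By~\eqref{eq:strong}, $\sigma(Q^w-Q_{a_n})=o(G^{-1/2})$.
Since $\|V_0^{1/2}Q^wV_0^{1/2}\|_{\op}\leq2/G$, condition (A3) holds.
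The within-group mean square of the large groups is unbiased for $\theta_e$, with $\sigma\asymp(nG)^{-1/2}$ and $\gamma\asymp1/(nG)$.
This gives (A2).

Finally, the Fisher information for $\theta_a$ is $\frac12\sum_in_i^2/(1+n_i)^2\sim G/2+2G/9=13G/18$.
The information for $\theta_e$ is of order $nG$, and the cross term is $O(G)$.
Inverting the information matrix gives $s^2(0)\sim18/(13G)$.
\end{proof}

\end{document}
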